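\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}

\title{Koll\'ar's Package for Harmonic Bundles without Tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shentu and Zhao established Koll\'ar's package for the $L^2$-extension of certain subbundles of a tame harmonic bundle. We prove it for arbitrary harmonic bundles, with no condition on the singularities of the Higgs field, and for a larger class of subbundles. We show that the $L^2$-extension of a Nakano semi-positive bundle is coherent exactly when its first Chern form has finite mass, and that this mass is always finite for the subbundles in question. An example shows that the package can fail when the mass is infinite.
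\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be a proper morphism of complex spaces such that $Y$ is irreducible and is the image of each irreducible component of $X$. The \emph{Koll\'ar package} for an $\sO_X$-module $\sS$ consists of four statements.
\begin{description}
\item[Torsion Freeness] All the sheaves $R^qf_\ast\sS$ are torsion free, and they are zero for $q>\dim X-\dim Y$.
\item[Injectivity] Let $L$ be a semi-positive hermitian line bundle on $X$, let $k,l\geq1$, and let $s\in H^0(X,L^l)$ be nonzero on each irreducible component of $X$. Then
$$\times s:R^qf_\ast(\sS\otimes L^k)\to R^qf_\ast(\sS\otimes L^{k+l})$$
is injective for all $q$.
\item[Vanishing] If $Y$ is projective and $L$ is ample on $Y$, then $H^p(Y,R^qf_\ast\sS\otimes L)=0$ for all $p>0$ and $q\geq0$.
\item[Decomposition] $Rf_\ast\sS\simeq\bigoplus_qR^qf_\ast\sS[-q]$ in $D(Y)$. In particular the Leray spectral sequence degenerates at $E_2$.
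\end{description}
These statements go back to Koll\'ar \cite{Kol}, who treated the dualizing sheaf of a projective manifold and conjectured a version with coefficients in a variation of Hodge structure. Saito \cite{Sai} proved the conjecture. Takegoshi \cite{Tak} treated K\"ahler morphisms and Nakano semi-positive coefficients.

Shentu and Zhao \cite{SZ1} unified these results by means of the following sheaf. For a hermitian bundle $(E,h)$ on a dense Zariski open subset $X^o\subset X_{\rm reg}$, the \emph{$L^2$-extension} $S_X(E,h)$ is the sheaf on $X$ of holomorphic sections of $K_{X^o}\otimes E$ that are square integrable near each point of $X$. Their main theorem gives the package when $E$ is a holomorphic subbundle of a \emph{tame} harmonic bundle $(H,\theta,h)$, is killed by the adjoint $\overline\theta$ of $\theta$, and has zero second fundamental form. Their later papers \cite{SZ2,SZ3} add twists by $\mathbb Q$- and $\mathbb R$-divisors, again in the tame case. Tameness gives access to the prolongations of Simpson and Mochizuki, from which the coherence of $S_X(E,h)$ is deduced.

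We show that no hypothesis along $X\setminus X^o$ is needed. The eigenvalues of $\theta$ may have poles of any order, or essential singularities. In the statement, a Nakano semi-positive bundle $(E,h)$ on $X^o$ has \emph{finite mass} if the form
$$c(E,h):=\ii\,{\rm tr}\,\Theta_h(E)$$
is locally integrable on every log resolution of $(X,X\setminus X^o)$.

\begin{thm}\label{thm_main}
Let $f:X\to Y$ be as above and locally K\"ahler (Definition \ref{defn_Kahler}). Let $(H,\theta,h)$ be an arbitrary harmonic bundle on $X^o$. Let $E\subset H$ be a $\overline\theta$-invariant holomorphic subbundle whose induced metric is Nakano semi-positive. Let $(F,h_F)$ be a Nakano semi-positive bundle of finite mass on $X^o$. Then
$$\sS=S_X(E\otimes F,h\otimes h_F)$$
is coherent and satisfies Torsion Freeness and Injectivity. If $f$ is a K\"ahler morphism, it also satisfies Vanishing and Decomposition.
\end{thm}

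The conditions on $E$ hold if $\overline\theta(E)=0$ and the second fundamental form is zero. The conditions on $F$ hold if it is the restriction of a Nakano semi-positive bundle on $X$, and then $\sS=S_X(E,h)\otimes F$. The Vanishing and Decomposition statements of \cite{SZ1} concern compact K\"ahler spaces $X$. Thus Theorem \ref{thm_main} contains \cite[Theorem 1.1]{SZ1} with the word ``tame'' deleted.

The proof rests on the first two of the following results. The third shows its limits.
\begin{enumerate}
\item For a Nakano semi-positive bundle, $S_X(E,h)$ is coherent \emph{if and only if} $(E,h)$ has finite mass (Theorem \ref{thm_coherent}). A sufficient condition was given in \cite[Proposition 2.9]{SZ1}. For related extension theorems of Thullen type see \cite{Siu,DI}.
\item A $\overline\theta$-invariant holomorphic subbundle of any harmonic bundle has finite mass as soon as $c(E,h)\geq0$ (Theorem \ref{thm_mass}).
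\item Nakano semi-positivity alone does not give the package. Torsion Freeness and Injectivity fail for a semi-positive line bundle on a Zariski open subset of a projective threefold (Proposition \ref{prop_counter}).
\end{enumerate}
The main point is (2). For tame and good wild harmonic bundles it follows from the curvature estimates of Simpson \cite{Sim} and Mochizuki \cite{Moc}. In general the curvature of $H$ has infinite mass (Example \ref{exmp_sin}), and $E$ need not lie in a tame or wild summand of $H$ (Example \ref{exmp_nonsplit}). We use instead the flat connections $D+t\theta+t^{-1}\overline\theta$, where $D$ is the Chern connection. From $E$ we build two flat sections of exterior powers of $H$ which, after a scalar twist, are \emph{polynomial} in $t$. Such sections satisfy a refined Kato inequality whose constant depends only on the degree, and this bounds the mass. The use of polynomial dependence on $t$ is inspired by the theory of unitons of Uhlenbeck \cite{Uhl} and Segal \cite{Seg}.

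All metrics in this paper are smooth on $X^o$. For line bundles on $X$ with arbitrary singular metrics, a different direction, see \cite{Mat}.

Section 2 contains the coherence criterion. Sections 3 and 4 derive the package from coherence and give the counterexample. That derivation is due to \cite{Tak,SZ1}, except that our form of it does not need $X$ to be compact for Decomposition. Section 5 treats harmonic bundles and completes the proof of Theorem \ref{thm_main}.

\medskip
{\bf Notation:} Complex spaces are reduced, Hausdorff, second countable and pure dimensional, and $n=\dim X$. Hermitian bundles are holomorphic, and hermitian forms are linear in the first variable. Smooth functions, forms and metrics on a complex space are locally restricted from an ambient manifold. A K\"ahler form is locally $\ii\ddbar$ of the restriction of a smooth strictly psh function. We write $D=D'+\dbar$ for Chern connections and $\{\cdot,\cdot\}$ for the sesquilinear pairing of bundle valued forms.

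\section{$L^2$-extension and its coherence}

In Sections 2--4, $(E,h)$ is a Nakano semi-positive bundle of rank $r$ on $X^o$, and $S=S_X(E,h)$.

\subsection{Preliminaries}
We use three classical results.

\begin{thm}[{\cite[Theorem 5.1]{Dem}}]\label{thm_Demailly}
Let $M$ be an $n$-dimensional manifold which carries a complete K\"ahler metric, $\omega$ any K\"ahler form on $M$, and $G$ a hermitian bundle with $\ii\Theta(G)\geq\omega\otimes{\rm Id}$ in the sense of Nakano. For $q\geq1$, every $\dbar$-closed square integrable $G$-valued $(n,q)$-form is $\dbar$ of a square integrable form.
\end{thm}

\begin{thm}[\cite{Ohs}]\label{thm_Ohsawa}
Let $M$ be a Stein manifold, $p:M\to\bC^n$ a bounded local biholomorphism, and $G$ a Nakano semi-positive bundle. Put $dp=dp_1\wedge\dots\wedge dp_n$. For $x\in M$ and $v\in G_x$ there is $s\in H^0(M,K_M\otimes G)$ with $s(x)=dp\otimes v$ and $\|s\|_{L^2}\leq C|v|$, where $C$ depends only on $n$ and $\sup|p|$.
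\end{thm}

\begin{lem}\label{lem_Skoda}
Let $V$ be a polydisc, $A\subsetneq V$ an analytic subset and $T$ a smooth closed semi-positive $(1,1)$-form on $V\setminus A$.
\begin{enumerate}
\item If $T$ is locally integrable on $V$, then $T=\ii\ddbar\varphi$ on $V\setminus A$ for a psh function $\varphi$ on $V$.
\item If $T\leq\ii\ddbar\varphi$ for a psh function $\varphi\not\equiv-\infty$ on $V\setminus A$ which is locally bounded above on $V$, then $T$ is locally integrable on $V$.
\end{enumerate}
\end{lem}

Part (1) follows from the Skoda--El Mir theorem, and part (2) from the extension of psh functions across $A$; see \cite[Chapters I and III]{DemBook}.

\subsection{The coherence criterion}
A \emph{log resolution} is a proper modification $\pi:\widetilde X\to X$, biholomorphic over $X^o$, such that $\widetilde X$ is smooth and $\widetilde X\setminus X^o$ is a normal crossing divisor. It is covered by polydiscs $V$ with
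$$V^o:=V\cap X^o=\{z_1\cdots z_k\neq0\}.$$
The $L^2$ norm of an $(n,0)$-form does not involve a metric on the base. Hence $\pi_\ast S_{\widetilde X}(E,h)=S$. Also $S_X(E\otimes F,h\otimes h_F)=S\otimes F$ for a hermitian bundle $(F,h_F)$ on $X$.

\begin{defn}
A hermitian bundle $(G,h_G)$ on $X^o$ with $c(G,h_G)\geq0$ has \emph{finite mass} if $c(G,h_G)$ is locally integrable on every log resolution.
\end{defn}

\begin{thm}\label{thm_coherent}
The following are equivalent.
\begin{enumerate}
\item $S_X(E,h)$ is coherent.
\item $(E,h)$ has finite mass.
\item $c(E,h)$ is locally integrable on some log resolution.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\pi:\widetilde X\to X$ be a log resolution and $x\in\widetilde X$. Choose a Stein neighborhood $U$ of $\pi(x)$, generators $s_1,\dots,s_N$ of $S|_U$, and a bounded holomorphic map $p:U\to\bC^n$ with discrete fibers. Removing the zero set of a holomorphic function, we get a dense Stein open subset $M\subset U\cap X^o$ on which $dp\neq0$. Let $V\ni x$ be a polydisc with $\pi(V)\Subset U$.

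The local $L^2$ norms make $S(U)$ a Fr\'echet space. The map $\sO(U)^N\to S(U)$ is continuous, and it is surjective by Cartan's Theorem B. So it is open, and each square integrable $s\in S(U)$ can be written $\sum g_js_j$ with $\sup_{\pi(V)}|g_j|\leq C\|s\|_{L^2}$.

Fix $x_1\in V\cap M$ and renumber so that $s_1,\dots,s_r$ are independent at $x_1$. The annihilator of $S/\sum_{i\leq r}\sO s_i$ is a coherent ideal which is trivial at $x_1$. By Theorems A and B there is $a\in\sO(U)$ with $a(x_1)\neq0$ and $as_j\in\sum_{i\leq r}\sO(U)s_i$ for all $j$.

Let $y\in V\cap M$ and let $v\in E_y$ be a unit vector. The section given by Theorem \ref{thm_Ohsawa} is square integrable, so it extends to an element of $S(U)$. We obtain
$$a(y)\,dp\otimes v=\sum_{i\leq r}c_is_i(y),\qquad|c_i|\leq C,$$
with $C$ independent of $y$ and $v$. Write $dp=J\,dz$, where $dz=dz_1\wedge\dots\wedge dz_n$, and $s_1\wedge\dots\wedge s_r=dz^{\otimes r}\otimes\sigma$, where $\sigma$ is a section of $\det E$. Letting $v$ run through an orthonormal basis gives $|aJ|^r\leq C|\sigma|$. Hence $\varphi=\log|aJ|^{2r}-\log|\sigma|^2$ is smooth and bounded above on $(V\cap M)\setminus\{a=0\}$, and $\ii\ddbar\varphi=c(E,h)$ there. Lemma \ref{lem_Skoda}(2) applies.

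(2)$\Rightarrow$(3) holds because log resolutions exist.

(3)$\Rightarrow$(1). By Grauert's direct image theorem we may assume that $X=V$ is a polydisc and $X^o=\{g\neq0\}$ with $g=z_1\cdots z_k$. Write $c(E,h)=\ii\ddbar\varphi$ with $\varphi$ psh on $V$. The metric $e^\varphi\det h$ is flat. Multiply a multivalued flat unit section by $\prod z_i^{-a_i}$, with $a_i\in[0,1)$ chosen to cancel the monodromy. This gives a holomorphic frame $\varepsilon$ of $\det E$ whose squared norm $e^{-\varphi}\prod|z_i|^{-2a_i}$ is locally bounded away from zero on $V$.

For $u_1,\dots,u_r\in S_x$ define a holomorphic function $[u_1,\dots,u_r]$ off $\{g=0\}$ by
$$u_1\wedge\dots\wedge u_r=g^{-r}[u_1,\dots,u_r]\,dz^{\otimes r}\otimes\varepsilon.$$
Near $x$ we have
\begin{equation}\label{eq_wedge}
\big|g^{-r}[u_1,\dots,u_r]\big|^{2/r}\leq C\prod|u_i|^{2/r}\leq C\sum|u_i|^2.
\end{equation}
The left side is therefore psh and integrable. Apply the mean value inequality on a polydisc centered at $z$, of radius $|z_i|/2$ when $i\leq k$ and $z_i(x)=0$, and of fixed small radius otherwise. It shows that the left side is $O(|g|^{-2})$. So $[u_1,\dots,u_r]$ is bounded and defines an element of $\sO_x$.

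By Theorem \ref{thm_Ohsawa} there are square integrable $s_1,\dots,s_r\in S(V)$ which are generically independent. By Cramer's rule the $\sO_V$-linear map
$$\iota:S\to\sO_V^r,\qquad \iota(u)=\big([s_1,\dots,s_{i-1},u,s_{i+1},\dots,s_r]\big)_{i\leq r}$$
is injective. We can now follow Nadel's argument \cite{Nad}. Let $\sJ\subset S$ be generated by the square integrable sections on $V$. It is coherent by the strong Noetherian property of $\sO_V^r$, and we show that $\sJ=S$.

Let $s\in S_x$ and $l>nr$. Take a cut-off function $\chi$ with small support which equals $1$ near $x$. Apply Theorem \ref{thm_Demailly} on the Stein manifold $V^o\setminus\{z_1=z_1(x)\}$ with the weight $|z|^2+l\log|z-x|^2$. We get $u$ with
$$\dbar u=\dbar(\chi s),\qquad\int|u|^2|z-x|^{-2l}<\infty.$$
The form $\chi s-u$ is holomorphic and square integrable, so it extends to $V^o$. Thus $u\in S_x$ and $s-u\in\sJ_x$. The first inequality in (\ref{eq_wedge}) gives
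$$|\iota(u)|^{2/r}|z-x|^{-2l/r}\leq C\Big(|u|^2|z-x|^{-2l}+\sum|s_i|^2\Big).$$
The right side is integrable, so $\iota(u)$ vanishes at $x$ to order greater than $l-nr$. Hence $\iota(s)\in\iota(\sJ_x)+\mathfrak m_x^{l-nr}\sO_x^r$ for all large $l$. Krull's intersection theorem gives $s\in\sJ_x$.
\end{proof}

\subsection{The $L^2$-Dolbeault resolution}
We recall \cite[Lemma 2.13 and Theorem 2.11]{SZ1} in the form that we need.

\begin{lem}\label{lem_complete}
Let $\omega$ be a K\"ahler form on $X$ and $\phi:X\to[0,2)$ a smooth proper psh function. Then $\{\phi<1\}\cap X^o$ carries a complete K\"ahler form $\widehat\omega$ which has a bounded potential near each point of $\{\phi<1\}$.
\end{lem}

\begin{proof}
Put $\psi=\log\sum\rho_\nu^2|g_\nu|^2-C_0$, where $(\rho_\nu)$ is a partition of unity and the tuples $g_\nu$ locally generate the ideal of $X\setminus X^o$. Locally $e^\psi$ is the squared norm of a holomorphic section of a trivial bundle with a smooth metric. So for large $C_0$ and $C$ we have $\psi\leq-e$ and $\ii\ddbar\psi\geq-C\omega$ on $\{\phi\leq1\}$. Put $v_1=\log\log(-\psi)$ and $v_2=-\log(1-\phi)$. Differentiation gives
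$$\widehat\omega:=(C+1)\omega+\ii\ddbar\Big(\frac1{\log(-\psi)}+v_2\Big)\geq\omega+\sum_{j=1,2}\ii\partial v_j\wedge\dbar v_j.$$
The exhaustion function $v_1+v_2$ has bounded gradient, so $\widehat\omega$ is complete.
\end{proof}

For a hermitian form $\omega'$ on $X^o$, let $\sD^q_{\omega'}$ be the sheaf on $X$ of $E$-valued $(n,q)$-forms $\alpha$ such that $\alpha$ and $\dbar\alpha$ are square integrable near each point of $X$. All smooth hermitian metrics on $X$ give the same sheaf, which we denote by $\sD^q$. The $L^2$ norm of an $(n,q)$-form does not increase when the metric increases \cite[Chapter VIII, \S6]{DemBook}.

\begin{lem}\label{lem_resolution}
Let $\omega'$ be a K\"ahler form on $X^o$ which, near each point of $X$, has a bounded potential and dominates a smooth hermitian metric on $X$. Then $\sD^\bullet_{\omega'}$ is a fine resolution of $S$. The same holds for $\sD^\bullet$.
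\end{lem}

\begin{proof}
Smooth functions on $X$ have locally bounded gradient, so the sheaves are fine. If $\Phi$ is a bounded local potential of $\omega'$, then $he^{-\Phi}$ is equivalent to $h$ and its curvature is at least $\omega'\otimes{\rm Id}$. Exactness follows from Theorem \ref{thm_Demailly} and Lemma \ref{lem_complete}, applied to small balls in local embeddings. The last assertion is local, and locally $X$ has a K\"ahler form.
\end{proof}

\section{Representation of the derived pushforwards by parallel forms}

Let $f:X\to Y$ be any proper morphism. This section is a variant of the harmonic representations of \cite{Tak} and \cite[\S3]{SZ1}. We remove the complete metric from the statement by the limit argument of \cite{DPS}. For the role of parallel forms compare \cite{Wu}.

\begin{defn}
For $U\subset Y$ open, $\sP^q(E)(U)$ is the space of holomorphic $E$-valued $(n-q)$-forms $\beta$ on $f^{-1}(U)\cap X^o$ which are square integrable near each point of $f^{-1}(U)$, for a smooth hermitian metric on $X$, and satisfy
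\begin{equation}\label{eq_P}
D'\beta=0,\qquad d(g\circ f)\wedge\beta=0\quad\text{for all local sections $g$ of $\sO_U$}.
\end{equation}
\end{defn}

The second condition makes $\sP^q(E)$ an $\sO_Y$-module. It also implies
\begin{equation}\label{eq_base}
\partial(\chi\circ f)\wedge\beta=0,\qquad\ddbar(\chi\circ f)\wedge\beta=0
\end{equation}
for every smooth function $\chi$ on $U$.

In the rest of this section $X$ carries a K\"ahler form $\omega$. Recall that for a $(p,0)$-form $\eta$, the form $\ii^{\,p^2}\{\eta,\eta\}\wedge\omega^{n-p}$ is a positive constant times $|\eta|^2\omega^n$. For $q\geq1$ and $\beta\in\sP^q(E)(U)$ put
$$T_\beta=\ii^{\,(n-q)^2}\{\beta,\beta\}\wedge\omega^{q-1}.$$
This is a closed positive $(n-1,n-1)$-form on $f^{-1}(U)\cap X^o$, and it is locally integrable on $f^{-1}(U)$.

\begin{lem}\label{lem_Stokes}
Let $q\geq1$, $\beta\in\sP^q(E)(U)$, $\gamma\in\sD^{q-1}(f^{-1}(U))$ and $0\leq\chi\in C^\infty_c(U)$. Then
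$$\int_{X^o}(\chi\circ f)\{\dbar\gamma,\beta\}=0.$$
\end{lem}

\begin{proof}
Write $\chi\circ f$ as a finite sum of smooth functions $\rho\geq0$, each compactly supported in an open set where $X\setminus X^o$ is the zero set of a holomorphic tuple $g$ with $|g|<1$. Let $\tau$ be a smooth convex nondecreasing function with $\tau=0$ on $(-\infty,-1]$ and $\tau(0)=1$. The functions $u_j=\tau(j^{-1}\log|g|^2)$ are psh, take values in $[0,1]$, vanish near $X\setminus X^o$, and tend to $1$ in $C^1_{\rm loc}$ on $X^o$. Since $T_\beta$ is closed and positive,
$$2\int\rho\,\ii\partial u_j\wedge\dbar u_j\wedge T_\beta\leq\int\rho\,\ii\ddbar u_j^2\wedge T_\beta=\int u_j^2\,\ii\ddbar\rho\wedge T_\beta\leq C.$$
So $\sqrt\rho\,\partial u_j\wedge\beta$ is bounded in $L^2$, and hence tends weakly to zero. Apply Stokes' formula to the $(n,n-1)$-form $u_j\rho\{\gamma,\beta\}$ and use $D'\beta=0$. In the limit,
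$$\int\rho\{\dbar\gamma,\beta\}+\int\dbar\rho\wedge\{\gamma,\beta\}=0.$$
When we sum over $\rho$, the second terms add up to zero by (\ref{eq_base}).
\end{proof}

\begin{thm}\label{thm_rep}
If $S$ is coherent, then $\beta\mapsto[\omega^q\wedge\beta]$ is an isomorphism of $\sO_Y$-modules $\sP^q(E)\to R^qf_\ast S$ for every $q$.
\end{thm}

\begin{proof}
The map is defined by Lemma \ref{lem_resolution}, and we may assume $1\leq q\leq n$. If $\omega^q\wedge\beta=\dbar\gamma$, Lemma \ref{lem_Stokes} gives $\int(\chi\circ f)|\beta|^2\omega^n=0$ for all $\chi$. So the map is injective.

Take a germ of $R^qf_\ast S$ at a point of $Y$. After shrinking, $Y$ is an analytic subset of the ball $\{|y|^2<2\}\subset\bC^N$, the point is the origin, and the germ is represented by a closed form $\alpha\in\sD^q(X)$. Put $U=Y\cap\{|y|<1\}$, $W=f^{-1}(U)$ and $M=W\cap X^o$. Take $\widehat\omega$ from Lemma \ref{lem_complete} with $\phi=|f|^2$, and put $\omega_\epsilon=\omega+\epsilon\widehat\omega$ for $0<\epsilon\leq1$.

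{\bf Step 1: harmonic forms.} Let $\alpha_\epsilon$ be the harmonic projection of $\alpha$ on $(M,\omega_\epsilon)$. Then $\|\alpha_\epsilon\|_{\omega_\epsilon}\leq\|\alpha|_M\|_\omega$. Write $\alpha_\epsilon=\omega_\epsilon^q\wedge\beta_\epsilon$, where $\beta_\epsilon$ is a constant multiple of $\ast\alpha_\epsilon$. On $(n,q)$-forms the Bochner--Kodaira--Nakano identity reads
\begin{equation}\label{eq_BKN}
\Delta_{\dbar}=D'D'^\ast+[\ii\Theta_h(E),\Lambda].
\end{equation}
The last operator is semi-positive and $\omega_\epsilon$ is complete. Therefore $D'^\ast\alpha_\epsilon=0$ and $[\ii\Theta_h(E),\Lambda]\alpha_\epsilon=0$. Since $D'^\ast=-\ast\dbar\ast$ and $\dbar^\ast=-\ast D'\ast$, the form $\beta_\epsilon$ is holomorphic and $D'\beta_\epsilon=0$.

Let $f_j$ be a component of $f$. The form $f_j\alpha_\epsilon$ is square integrable and is killed by the right side of (\ref{eq_BKN}). By completeness it is killed by $\dbar^\ast$. This means that $df_j\wedge\beta_\epsilon=0$. So $\beta_\epsilon$ satisfies (\ref{eq_P}).

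{\bf Step 2: the limit.} By Montel's theorem, $\beta_\epsilon$ converges locally uniformly on $M$ along a sequence $\epsilon\to0$. By Fatou's lemma the limit $\beta$ is square integrable for $\omega$, so $\beta\in\sP^q(E)(U)$. Since $\omega_\epsilon\leq\omega_1$, the forms $\alpha-\alpha_\epsilon$ are bounded in $L^2(M,\omega_1)$ and lie in the closure of the range of $\dbar$ in that space. Their weak limit $\alpha-\omega^q\wedge\beta$ lies in the same closure.

{\bf Step 3: closed range.} The space $W$ is holomorphically convex and $S$ is coherent. So $H^q(W,S)$ is Hausdorff in the topology given by the \v Cech complex of a countable Stein cover $\mathfrak B$ \cite[Lemma II.1]{Pri}. Give the sections of $\sD^\bullet_{\omega_1}$ the local graph norms. By Lemma \ref{lem_resolution}, the maps
$$C^\bullet(\mathfrak B,S)\longrightarrow{\rm Tot}\,C^\bullet(\mathfrak B,\sD^\bullet_{\omega_1})\longleftarrow\Gamma(W,\sD^\bullet_{\omega_1})$$
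are continuous quasi-isomorphisms of Fr\'echet complexes. By the open mapping theorem they induce homeomorphisms on cohomology. Hence $\dbar$ has closed range in $\Gamma(W,\sD^q_{\omega_1})$, and $\alpha-\omega^q\wedge\beta$ is exact there. Both $\sD^\bullet|_W\subset\sD^\bullet_{\omega_1}$ are fine resolutions of $S|_W$, so $[\alpha]=[\omega^q\wedge\beta]$ in $H^q(W,S)$.
\end{proof}

\section{The abstract Koll\'ar package and its limits}

\begin{defn}\label{defn_Kahler}
A proper morphism $f:X\to Y$ is \emph{locally K\"ahler} if $Y$ is covered by open sets $U$ such that $f^{-1}(U)$ has a K\"ahler form. It is \emph{K\"ahler} if these forms can be chosen as $\omega+\ii\ddbar(\psi_U\circ f)$, where $\omega$ is one smooth $(1,1)$-form on $X$ and the $\psi_U$ are smooth functions on $U$.
\end{defn}

The first condition is implied by the one of the same name in \cite{Tak,SZ1}. The second holds whenever $X$ is a K\"ahler space.

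\begin{thm}\label{thm_abstract}
Let $f$ be as in the introduction and locally K\"ahler. If $(E,h)$ is Nakano semi-positive of finite mass, then $S=S_X(E,h)$ satisfies Torsion Freeness and Injectivity. If $f$ is K\"ahler, it also satisfies Decomposition and Vanishing.
\end{thm}

\begin{proof}
By Theorem \ref{thm_coherent}, $S$ is coherent. So Theorem \ref{thm_rep} applies locally on $Y$.

{\bf Torsion Freeness.} On a dense open subset of $X^o$, the map $f$ is a submersion to $Y_{\rm reg}$. So the pullback of a non-zero-divisor of $\sO_Y$ has a nowhere dense zero set, and $\sP^q(E)$ is torsion free. On the same subset, (\ref{eq_P}) says that $\beta$ is divisible by $f^\ast(dy_1\wedge\dots\wedge dy_{\dim Y})$, for local coordinates $y_i$. Hence $\beta=0$ if $n-q<\dim Y$.

{\bf Injectivity.} We use Enoki's idea \cite{Eno}. The statement is local on $Y$ and clear for $q=0$. For $q\geq1$ it suffices to show that multiplication by $s$ maps $\sP^q(E\otimes L^k)$ into $\sP^q(E\otimes L^{k+l})$, since this map is then injective. So we must show $D's\wedge\beta=0$ for each section $\beta$ of $\sP^q(E\otimes L^k)$. As $D^2\beta=0$, we have
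$$\ii^{\,(n-q)^2}\{\ii\Theta_h(E)\wedge\beta,\beta\}\wedge\omega^{q-1}+k\ii\Theta(L)\wedge T_\beta=0.$$
Both terms are non-negative, the first by Nakano semi-positivity. Hence $\Theta(L)\wedge T_\beta=0$, and therefore
$$\ii\ddbar|s|^2\wedge T_\beta=\ii\{D's,D's\}\wedge T_\beta.$$
The right side is a positive constant times $|D's\wedge\beta|^2\omega^n$. Lemma \ref{lem_Stokes} with $\gamma=\partial|s|^2\wedge\omega^{q-1}\wedge\beta$ shows that it vanishes.

{\bf Decomposition.} We argue as in \cite{Fuj,SZ1}. Let $\omega$ be as in Definition \ref{defn_Kahler}. The maps $\beta\mapsto\omega^q\wedge\beta$ give a morphism of complexes of $\sO_Y$-modules
$$\bigoplus_q\sP^q(E)[-q]\to f_\ast\sD^\bullet\simeq Rf_\ast S.$$
By (\ref{eq_base}) it does not change over $U$ when $\omega$ is replaced by $\omega+\ii\ddbar(\psi_U\circ f)$. So it is a quasi-isomorphism by Theorem \ref{thm_rep}.

{\bf Vanishing.} Adding to $\omega$ a large multiple of the pullback of a Fubini--Study form shows that $X$ is compact K\"ahler. Choose $l$ so large that $L^l$ has a section $s\neq0$ and $H^p(Y,R^qf_\ast S\otimes L^{l+1})=0$ for all $p>0$ and all $q$. By Injectivity for the map from $X$ to a point,
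$$\times f^\ast s:H^j(X,S\otimes f^\ast L)\to H^j(X,S\otimes f^\ast L^{l+1})$$
is injective. By Decomposition it is the direct sum over $p+q=j$ of the maps $H^p(Y,R^qf_\ast S\otimes L)\to H^p(Y,R^qf_\ast S\otimes L^{l+1})$. The claim follows.
\end{proof}

The package makes sense for non-coherent sheaves, and Lemma \ref{lem_resolution} holds without any growth condition. Nevertheless the mass hypothesis cannot be deleted from Theorem \ref{thm_abstract}.

\begin{prop}\label{prop_counter}
There are a smooth projective threefold $X$, a smooth morphism $f:X\to\bP^1$ and a semi-positive line bundle $(E,h)$ on a dense Zariski open subset of $X$ such that $S_X(E,h)$ satisfies neither Torsion Freeness nor Injectivity.
\end{prop}

\begin{proof}
Let $\Gamma\subset\bC$ be a lattice and $\rho:\Gamma\to U(1)$ a character of infinite order. Let $Z$ be the ruled surface obtained from $\bC\times\bP^1$ by identifying $(x,w)$ with $(x+\ell,\rho(\ell)w)$ for $\ell\in\Gamma$. Let $X=Z\times\bP^1$, and let $f$ be the projection to the second factor, with coordinate $y$. On $X^o=\{w\neq\infty,\ y\neq\infty\}$ take the trivial line bundle with $h=e^{-|w|^2-|y|^2}$.

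The powers of $\rho$ accumulate at the trivial character. So there are integers $0<k_1<k_2<\cdots$ and numbers $\delta_j\in\bC$ with $|\delta_j|\leq1/j$ and $\rho(\ell)^{-k_j}=e^{\delta_j\bar\ell-\bar\delta_j\ell}$. The forms
$$\gamma_j=c_j\,e^{\delta_j\bar x-\bar\delta_jx}\,w^{k_j-1}y^{j^2}\,dx\wedge dw\wedge dy$$
descend to $X^o$. Choose $c_j$ so that $\|\gamma_j\|=1$. The form $\gamma_j$ has weight $k_j$ under rotations of $w$, so these forms are orthogonal. Moreover
$$\dbar\gamma_j=\delta_j\,d\bar x\wedge\gamma_j,\qquad\|y^{-1}\gamma_j\|^2=j^{-2}.$$
Hence $\alpha=d\bar x\wedge\sum\delta_j\gamma_j$ is a closed element of $\sD^1(X)$, and $y^{-1}\alpha=\dbar\sum y^{-1}\gamma_j$. So the germ $[\alpha]\in(R^1f_\ast S)_\infty$ is killed by $y^{-1}$.

Suppose that this germ is zero. Then $\alpha=\dbar\gamma$ over $\{|y|>R\}$ for some $R$ and some square integrable $\gamma$. The component of $\gamma$ of weight $k_j$ differs from $\gamma_j$ by a holomorphic form $b(x,y)w^{k_j-1}dx\wedge dw\wedge dy$ with $b(x+\ell,y)=\rho(\ell)^{-k_j}b(x,y)$. By Liouville's theorem $b$ is independent of $x$, and so $b=0$ because $\rho^{k_j}\neq1$. Bessel's inequality now gives
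$$\|\gamma\|^2\geq\sum_j\int_{|y|>R}|\gamma_j|^2\geq\sum_j(1-R^2j^{-2})=\infty,$$
a contradiction. So $[\alpha]$ is a nonzero torsion element. Injectivity then fails for $L=f^\ast\sO(1)$ and the section which vanishes on $f^{-1}(\infty)$.
\end{proof}

We make no claim about Vanishing or Decomposition for bundles of infinite mass.

\section{Arbitrary harmonic bundles and the Koll\'ar package}

\subsection{Polynomial flat sections}
A harmonic bundle is a Higgs bundle $(H,\theta)$ with a hermitian metric $h$ such that $D+\theta+\overline\theta$ is flat. Separating types shows that
$$\nabla_t=D+t\theta+t^{-1}\overline\theta$$
is then flat for every $t\in\bC^\ast$. Duals and exterior powers of harmonic bundles are harmonic. The metric $h$ is real analytic, because it solves an analytic elliptic system in a holomorphic frame.

\begin{lem}\label{lem_Kato}
Let $(H,\theta,h)$ be a harmonic bundle on a connected manifold and $a$ a closed holomorphic $1$-form. Let $m=\sum_{j=0}^Nm_jt^j$ be a nonzero polynomial, with smooth sections of $H$ as coefficients, such that $(\nabla_t-ta)m=0$ for all $t\in\bC^\ast$. Then $\Psi=\log\sum|m_j|^2$ is smooth and
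$$\ii\ddbar\Psi\geq\epsilon\,\ii\partial\Psi\wedge\dbar\Psi$$
for some $\epsilon>0$ which depends only on $N$.
\end{lem}

\begin{proof}
The function $P=\sum|m_j|^2$ is the mean of $|m|^2$ over $|t|=1$. It is positive, since a nonzero flat section has no zeros. We may assume $N\geq1$ and restrict to a disc with coordinate $z$. Write $a=2b\,dz$ and $\theta=(\phi+b)dz$. For $|t|=1$ the equation for $m$ is
$$D_zm=-t(\phi-b)m,\qquad D_{\bar z}m=-\bar t(\phi^\ast+\bar b)m.$$
Since $\phi$ is holomorphic, we get
\begin{align*}
\partial_z|m|^2&=h(D_zm,m)+h(m,D_{\bar z}m)=-2t\,h(\phi m,m),\\
\partial_{\bar z}h(\phi m,m)&=h(\phi D_{\bar z}m,m)+h(\phi m,D_zm)=-\bar t\big(|\phi m|^2+|\phi^\ast m|^2\big).
\end{align*}
In both lines the terms containing $b$ or $\bar b$ cancel. Averaging over $|t|=1$ gives
$$P_z=-2\sum_{j<N}h(\phi m_j,m_{j+1}),\qquad P_{z\bar z}=2\sum_j\big(|\phi m_j|^2+|\phi^\ast m_j|^2\big).$$
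The number $|h(\phi m_j,m_{j+1})|$ is at most $|\phi m_j||m_{j+1}|$ and at most $|m_j||\phi^\ast m_{j+1}|$, so it is at most their geometric mean. By Cauchy--Schwarz,
$$|P_z|^2\leq4\sum_{j<N}|\phi m_j||\phi^\ast m_{j+1}|\cdot\sum_{j<N}|m_j||m_{j+1}|\leq\kappa\,P_{z\bar z}P.$$
Here $\kappa=\cos\frac\pi{N+2}<1$ is the maximum of $\sum x_jx_{j+1}$ on the unit sphere of $\mathbb R^{N+1}$. Hence $\Psi_{z\bar z}\geq(\kappa^{-1}-1)|\Psi_z|^2$.
\end{proof}

\subsection{Finiteness of the mass}

\begin{thm}\label{thm_mass}
Let $(H,\theta,h)$ be a harmonic bundle on $X^o$ and $E\subset H$ a $\overline\theta$-invariant holomorphic subbundle with $c(E,h)\geq0$. Then $(E,h)$ has finite mass.
\end{thm}

\begin{proof}
We work on a polydisc $V$ in a log resolution, with $V^o=\{z_1\cdots z_k\neq0\}$. Let $\Omega\to V^o$ be the universal cover. Its deck group $\Gamma\simeq\mathbb Z^k$ is abelian.

Replacing $E\subset H$ by $\det E\subset\bigwedge^{{\rm rk}E}H$, we may assume that $E$ is a line bundle. Then $\overline\theta$ acts on $E$ by a $(0,1)$-form $\bar\lambda$. The coefficients of $\lambda$ are continuous roots of the characteristic polynomials of the coefficients of $\theta$, so they are holomorphic. The identity $(\dbar+\overline\theta)^2=0$ on $E$ shows that $\lambda$ is closed. So $(H,\theta-\lambda,h)$ is also harmonic, and we may assume $\overline\theta(E)=0$.

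{\bf Step 1: the flat hull of $E$.} Write $\theta=\sum\theta_jdz_j$ and $D'=\sum dz_j\otimes D_j$. For a local holomorphic frame $e$ of $E$ and a multi-index $I$ put
$$e_I(t)=\prod_j(D_j+t\theta_j)^{I_j}e.$$
This is a polynomial in $t$. Since $\overline\theta e=0$, we have $\nabla_t^{0,1}e=0$. Thus, in a $\nabla_t$-flat trivialization, $e$ is a holomorphic vector valued function and $e_I(t)=\partial^Ie$. In particular $\nabla_t^{0,1}e_I(t)=0$. By the identity theorem, the values of the $e_I(t)$ at any one point span the linear hull of the values of $e$. So the $e_I(t)$ span a $\nabla_t$-flat subbundle $M_t\subset H$ on $V^o$, namely the smallest one containing $E$.

For any smooth section $v$ of $H$ we have $\partial_jh(v,e)=h((D_j+t\theta_j)v,e)$, because $e$ is holomorphic and $\theta_j^\ast e=0$. Therefore
\begin{equation}\label{eq_jets}
h(e_I(t),e)=\partial^I|e|^2\qquad\text{for all }t.
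\end{equation}

{\bf Step 2: a flat functional.} We construct $\nabla_t$-flat sections $\xi_t$ of $H^\ast$ on $\Omega$, holomorphic in $t\in\bC^\ast$, with the following properties. The restriction $\xi=\xi_t|_E$ is a nonzero holomorphic section of $E^\ast$ independent of $t$, and $\gamma^\ast\xi=\mu_\gamma\xi$ for all $\gamma\in\Gamma$, with constants $\mu_\gamma\in\bC^\ast$.

Fix $x_1\in\Omega$, and let $\xi^0_t$ be the flat section with value $h(\cdot,e(x_1))$ at $x_1$. The function $\xi^0_t(e)$ is holomorphic. By (\ref{eq_jets}) its derivatives at $x_1$ are $\partial^I|e|^2(x_1)$. So $\xi^0=\xi^0_t|_E$ is nonzero and independent of $t$. The translates $\gamma^\ast\xi^0$ are restrictions of $\nabla_1$-flat sections, so they span a finite dimensional space. As $\Gamma$ is abelian, this space contains a common eigenvector $\xi=\sum c_\gamma\gamma^\ast\xi^0$, the sum being finite. We take $\xi_t=\sum c_\gamma\gamma^\ast\xi^0_t$.

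{\bf Step 3: a closed $1$-form.} Let $p=\max_t{\rm rk}\,M_t$. By a \emph{Wronskian} we mean a nonzero polynomial
$$w=e_{I_1}(t)\wedge\dots\wedge e_{I_p}(t)=\sum_{j=b}^dw_jt^j,\qquad w_b\not\equiv0,\quad w_d\not\equiv0,$$
on a ball in $V^o$. Wronskians exist near every point. The coefficient of $t^d$ in $\nabla^{0,1}_tw=0$ shows that $w_d$ is a holomorphic section of $\bigwedge^pH$.

For each $t$, all Wronskians and their $\nabla_t$-derivatives lie in $\bigwedge^pM_t$, which has rank at most one. So they are pairwise proportional. Taking top coefficients in $t$, we see that the leading coefficients of any two Wronskians are proportional, and that $\theta_jw_d$ is proportional to $w_d$. Hence
$$\theta w_d=a\otimes w_d$$
off the zeros of $w_d$, for a holomorphic $1$-form $a$ independent of $w$. Its coefficients are eigenvalues of the $\theta_j$ on $\bigwedge^pH$, so they are locally bounded on $V^o$. Thus $a$ extends to a holomorphic $1$-form on $V^o$. Near a point where $w_d\neq0$, and for large $t$, we have $\nabla_tw=\zeta_t\otimes w$. The form $\zeta_t$ is closed by flatness, and $\zeta_t/t\to a$ locally uniformly as $t\to\infty$. So $a$ is closed.

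{\bf Step 4: two polynomial flat sections.} Fix a Wronskian $w$ and a point $x_0$ at which $w_b$ and $w_d$ are both nonzero, and lift a neighborhood of $x_0$ to $\Omega$. Let $m(t)$ be the $(\nabla_t-ta)$-flat section of $\bigwedge^pH$ on $\Omega$ which equals $w(t)$ at $x_0$. It lies in $\bigwedge^pM_t$. The contraction
$$m'(t)=\xi_t\ctr m(t)$$
is a $(\nabla_t-ta)$-flat section of $\bigwedge^{p-1}H$. Both sections are holomorphic in $t\in\bC^\ast$, with real analytic Laurent coefficients. We claim that they are polynomials of degree at most $N=\sum|I_j|$.

On a small ball $B$ around $x_0$, the norm $|w(t)|$ is comparable to $|t|^d$ for large $t$ and to $|t|^b$ for small $t$. By the choice of $a$,
$$(\nabla_t-ta)w=D'w+t(\theta-a)w$$
contains only the powers $t^b,\dots,t^d$. So for large and for small $t$ it equals $\eta_t\otimes w$, where $\eta_t$ is a closed $1$-form on $B$ bounded uniformly in $t$. For these $t$ we have on $B$
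$$m=\exp\Big(-\int_{x_0}\eta_t\Big)\,w,\qquad m'=\exp\Big(-\int_{x_0}\eta_t\Big)\,\xi_t\ctr w.$$
Since $\xi_t(e_I(t))=\partial^I(\xi(e))$ is independent of $t$, the section $\xi_t\ctr w$ is a polynomial of degree at most $N$, as is $w$. Hence on $B$ both $m$ and $m'$ are $O(1)$ as $t\to0$ and $O(|t|^N)$ as $t\to\infty$. Their Laurent coefficients of index outside $[0,N]$ therefore vanish on $B$. By analyticity they vanish on $\Omega$, which proves the claim.

{\bf Step 5: monodromy.} For $\gamma\in\Gamma$, the section $\gamma^\ast m$ of $\bigwedge^pM_t$ is also $(\nabla_t-ta)$-flat. So $\gamma^\ast m=\nu_\gamma(t)m$ for a nonzero rational function $\nu_\gamma$. For every $l\geq1$, the section $\nu_\gamma^lm=(\gamma^l)^\ast m$ is a polynomial of degree at most $N$. Hence $\nu_\gamma$ has no pole on $\bP^1$ and is constant. The flat functional $\gamma^\ast\xi_t-\mu_\gamma\xi_t$ kills $E$, so it kills $M_t$. Thus
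\begin{equation}\label{eq_monodromy}
\gamma^\ast\xi=\mu_\gamma\xi,\qquad\gamma^\ast m=\nu_\gamma m,\qquad\gamma^\ast m'=\mu_\gamma\nu_\gamma m'.
\end{equation}

{\bf Step 6: the estimate.} Since $e$ lies in $M_t$, we have $e\wedge m=0$. Contracting with $\xi_t$ gives $\xi(e)m=e\wedge m'$. Hence $|\xi||m|\leq|m'|$, and in particular $m'\neq0$. Let $\Psi$ and $\Psi'$ be the psh functions attached to $m$ and $m'$ by Lemma \ref{lem_Kato}. Averaging $|\xi|^2|m|^2\leq|m'|^2$ over $|t|=1$ gives
$$u:=\log|\xi|^2+\Psi-\Psi'\leq0.$$
By (\ref{eq_monodromy}), both $u$ and $d\Psi'$ descend to $V^o$.

Lemma \ref{lem_Kato} gives $\Delta\Psi'\geq\epsilon|d\Psi'|^2$ for the Euclidean metric. So for real $\chi\in C_c^\infty(V^o)$,
$$\int\chi^2\Delta\Psi'=-2\int\chi\langle d\chi,d\Psi'\rangle\leq2\Big(\int|d\chi|^2\Big)^{1/2}\Big(\epsilon^{-1}\int\chi^2\Delta\Psi'\Big)^{1/2}.$$
That is, $\int\chi^2\Delta\Psi'\leq4\epsilon^{-1}\int|d\chi|^2$. Take $\chi=\chi_0\prod_{i\leq k}\tau(j|z_i|)$, where $\chi_0\in C^\infty_c(V)$, and $\tau$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. The right side stays bounded as $j\to\infty$. Hence $\ii\ddbar\Psi'$ is locally integrable on $V$. By Lemma \ref{lem_Skoda}(1) it equals $\ii\ddbar\varphi$ on $V^o$ for a psh function $\varphi$ on $V$.

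Now $u+\varphi$ is locally bounded above on $V$. On $V^o$ the Poincar\'e--Lelong formula gives
$$\ii\ddbar(u+\varphi)=c(E,h)+2\pi[{\rm div}\,\xi]+\ii\ddbar\Psi\geq c(E,h)\geq0.$$
By Lemma \ref{lem_Skoda}(2), $c(E,h)$ is locally integrable on $V$.
\end{proof}

\subsection{Proof of the main theorem and examples}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_mass}, $(E,h)$ has finite mass. The bundle $E\otimes F$ is Nakano semi-positive, and it has finite mass because
$$c(E\otimes F,h\otimes h_F)={\rm rk}F\cdot c(E,h)+{\rm rk}E\cdot c(F,h_F).$$
Now apply Theorems \ref{thm_coherent} and \ref{thm_abstract}.
\end{proof}

The curvature of $H$ is $\sum[\theta_k^\ast,\theta_j]dz_j\wedge d\bar z_k$. If $\overline\theta(E)=0$ and $\sum\sigma_jdz_j$ is the second fundamental form of $E$, the Nakano form of $E$ at $\sum\partial_j\otimes u_j$ is therefore
$$\Big|\sum\theta_ju_j\Big|^2-\Big|\sum\sigma_ju_j\Big|^2.$$
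So the subbundles considered in \cite{SZ1} satisfy the hypotheses of Theorem \ref{thm_main}.

Our first example shows that $\overline\theta$-invariance is needed for coherence, even if the second fundamental form is zero.

\begin{exmp}\label{exmp_sin}
Let $X=\bP^1$ and $X^o=\bC$. By \cite{WA}, the equation $u_{z\bar z}=e^{2u}-|\sin z|^2e^{-2u}$ has a smooth solution on $\bC$ with $e^{2u}\geq|\sin z|$. Then
$$H=\sO^2,\qquad\theta=\begin{pmatrix}0&\sin z\\1&0\end{pmatrix}dz,\qquad h={\rm diag}(e^{-u},e^u)$$
is a harmonic bundle. Its first summand $E$ has zero second fundamental form, and $c(E,h)=\ii\ddbar u\geq0$. The mean of $u$ over $|z|=R$ grows at least linearly in $R$, whereas finite mass would make it $O(\log R)$. So $S_X(E,h)$ is not coherent, by Theorem \ref{thm_coherent}.
\end{exmp}

The second example shows that Theorem \ref{thm_main} does not reduce to the tame or wild case by passing to a summand of $H$. This is so even under the hypotheses on $E$ made in \cite{SZ1}.

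\begin{exmp}\label{exmp_nonsplit}
Let $\lambda=e^{1/z}$. On $0<|z|<1$ the equation $u_{z\bar z}=\frac12|\lambda|^2\sinh2u$ has a solution with $0<u\leq1$. It is the increasing limit of the solutions on $1/j<|z|<1$ with inner boundary value $0$ and outer boundary value $1$. The equation says that
$$G=\sO^2,\qquad\vartheta={\rm diag}(0,\lambda)\,dz,\qquad h_G=\frac14\begin{pmatrix}\cosh u&\sinh u\\\sinh u&\cosh u\end{pmatrix}$$
is a harmonic bundle. Its first basis vector $v$ satisfies $\vartheta v=0$ and $|v|^2<1/2$. Generically $D_zv\notin\bC v$, since otherwise $\tanh u$ would be holomorphic on an open set.

Give $H=\bC^3\oplus G$ the form $Q={\rm diag}(1,-1,-1)\oplus h_G$ and the connection $\widetilde D=d\oplus D_G$, and extend $\vartheta$ by zero. Let $e=(1,z,z^2)$. On a small punctured disc there is a $Q$-orthogonal splitting $H=H_2\oplus H_1\oplus H_0$ with
$$H_2=\langle e\rangle,\qquad H_2\oplus H_1=\langle e,\ e',\ \tfrac12e''+v\rangle,$$
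and $h=\bigoplus(-1)^pQ|_{H_p}$ is positive definite. The two displayed subbundles are holomorphic. So $\widetilde D=D_0+\sigma+\overline\sigma$, where $D_0$ is unitary and preserves the splitting, $\sigma$ has type $(1,0)$ and maps $H_p$ to $H_{p-1}$, and bars denote $h$-adjoints. The field $\vartheta$ kills $H_2\oplus H_1$ and its image is orthogonal to $H_2$. So $\vartheta=\vartheta_0+\vartheta_1$ with $\vartheta_i:H_0\to H_i$.

Conjugate the flat connection $\widetilde D+t\vartheta+t^{-1}(\overline\vartheta_0-\overline\vartheta_1)$ by the automorphism which is $t^{-p}$ on $H_p$. The result is $D+t\theta+t^{-1}\overline\theta$, where
$$D=D_0+\vartheta_1-\overline\vartheta_1,\qquad\theta=\sigma+\vartheta_0.$$
So $(H,D^{0,1},\theta,h)$ is a harmonic bundle, and $E=H_2$ is $D$-parallel with $\overline\theta(E)=0$.

Let $H'\supset E$ be a subbundle stable under $D$ and $\theta$. It contains the $H_1$-components of $e'$ and $e''$, which span $H_1$ because $\bC^3\cap H_0=0$. Applying $\theta$, we see that $H'$ contains the $H_0$-component of $\widetilde D_zv$. The projection $G\to H_0$ is an isomorphism which carries $\vartheta$ to $\theta$. Hence $e^{1/z}dz$ is an eigenvalue of $\theta|_{H'}$, and $H'$ is neither tame nor wild.
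\end{exmp}

\end{document}
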